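\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{{\mbox{\,$\blacksquare$}\par}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title{Optimal Online Policies for Energy-Efficient Packet Scheduling: Effects of Unknown Arrival Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a transmitter that must deliver $N$ packets by a common deadline with minimum energy, when the arrival times are arbitrary and are revealed only as they occur. Deshmukh and Vaze gave an online policy with competitive ratio $O(\log N)$. They asked whether its ratio is in fact a constant, or whether every online policy loses a logarithmic factor. We settle this question and find the best possible constants. Our policy converts the energy cost into {\it generalized data arrivals}, and then follows these arrivals. We first show that it is $e/2$-competitive on the Gaussian channel, also with linear or exponential decoding costs, and $e$-competitive for every convex cost. Then, we show that neither constant can be improved, even with randomization and rate adaptation. Next, we show that the ratio of the Deshmukh--Vaze policy is exactly $e$ on the Gaussian channel. Over all convex costs its ratio is the $N$th harmonic number, which is optimal among policies that do not know the cost. Finally, we show that $e$ remains the optimal ratio when the packets have arbitrary sizes and individual deadlines that are known in advance.
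\end{abstract}

\section{Introduction}

A wireless transmitter saves energy by sending slowly, and deadlines limit how slowly it may send. This tradeoff is well understood in the \emph{offline} setting, where all arrival times are known, e.g., \cite{lazy,zafer,yang,arafa}. Worst-case guarantees for \emph{online} policies have been studied for energy minimization \cite{dv} and for completion time minimization \cite{vaze,satpathi}. In this paper, we treat online energy minimization when the transmitter knows what it will have to send, but not when the data will arrive.

The energy of a packet is a convex nonincreasing function of its transmission time. An online policy is \emph{$c$-competitive} if, for every arrival sequence, it meets the deadlines and its expected energy is at most $c$ times the offline minimum. A policy that sends too fast is left idle when the next packet is late. A policy that sends too slowly has to rush when it is not.

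The work closest to this paper is that of Deshmukh and Vaze \cite{dv}, who consider $N$ equal packets with a common deadline, with $N$ known. Their policy, called ON, divides the remaining time equally among the remaining packets, and they prove that it is $O(\log N)$-competitive. They leave open whether the ratio of ON is a constant, or whether a logarithmic lower bound holds for all online policies. We know of no later improvement. A related line of work is speed scaling \cite{yds,bkp,bckp}, where the future workload is unknown as well. Its guarantees are for power functions $s^\alpha$ and grow exponentially in $\alpha$. This growth is unavoidable, since the ratio there is at least $e^{\alpha-1}/\alpha$ \cite{bckp}. These results therefore give no constant for the Gaussian channel, or for convex costs in general.

Our policy resembles an idea of Arafa and Ulukus \cite{arafa}. In an offline energy harvesting problem, they view the convex decoding cost of a receiver as a \emph{gate}, and move it to the transmitter as a \emph{generalized data arrival} constraint. We borrow these terms and apply them to the objective function. Each marginal price of the cost defines a gate, and together the gates define virtual arrival times that can be computed online. The transmitter follows these virtual arrivals. Our proofs do not use the theorems of \cite{arafa}.

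We begin with the common deadline model, and show that this policy is $e$-competitive for every convex cost. It is $e/2$-competitive when the marginal cost is log-convex, which covers the Gaussian channel.

We then prove matching lower bounds. Thus, in the worst case over packet sizes and numbers of packets, the optimal ratio of the Gaussian channel is exactly $e/2\approx1.359$. The optimal ratio over all convex costs is exactly $e$.

Next, we return to ON. Its ratio on the Gaussian channel is a constant, namely $e$. We also show where the logarithm is real: it is the exact price of not knowing the cost function.

Finally, we allow arbitrary sizes and individual deadlines. We decompose this problem into inner problems, one for each virtual link, and an outer problem that combines the links. The optimal ratio is again $e$.

Several of our tools are classical. Writing a convex function as a mixture of hinge functions, and Carleman's inequality, are in \cite{hlp}. Averaging over the offset of a geometric grid comes from randomized doubling \cite{doubling}. The lower bounds use random inputs as in \cite{yao}, with martingale multipliers in the spirit of \cite{rw}.

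\section{Common Deadline}\label{sec_common}

A transmitter sends $N$ packets of $B$ bits each, in order of arrival. We count backwards, so packet $N$ arrives first and packet $1$ last. Let $D_k$ be the time left until the deadline when packet $k$ arrives, so that $0<D_1\leq\dots\leq D_N$. Packet $k$ is given a duration $t_k\geq0$. It starts once it has arrived and its predecessor has been sent. The offline problem is:
\begin{align}\label{eq_opt}
\OPT\triangleq\min_{\bf t}\quad&\sum_{k=1}^N f(t_k)\nonumber\\
\mbox{s.t.}\quad&\sum_{j=1}^k t_j\leq D_k,\quad\forall k
\end{align}
Here $f$ is finite, nonnegative, convex and nonincreasing on $(0,\infty)$, and $f(0)\triangleq f(0+)$ may be infinite. Primes denote right derivatives. An online policy knows $N$, $f$ and the deadline, and learns $D_k$ when packet $k$ arrives.

We call $f$ \emph{regular} if $-f'$ is positive and log-convex. On the Gaussian channel, with rate $\frac12\log_2(1+\mbox{power})$ and $\beta\triangleq2B\ln2$, we have
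\begin{align}\label{eq_gauss}
f(t)=t\left(e^{\beta/t}-1\right)=\sum_{n\geq1}\frac{\beta^n}{n!}\,t^{1-n}
\end{align}
Sums of log-convex functions are log-convex, so this $f$ is log-convex and regular. It stays so if we add a decoding energy $t\phi(B/t)$, where $\phi(r)=\sum_{n\geq1}c_nr^n$ and $c_n\geq0$. This includes the linear and exponential decoding costs of \cite{arafa} with $\phi(0)=0$.

For a price $p>0$, let $\theta(p)$ be the length of the interval $\{t>0:-f'(t)>p\}$. It is finite, nonincreasing in $p$, and tends to $0$ as $p\to\infty$. Think of a gate that insists on $\theta$ time units per packet. When packet $k$ arrives, this gate is known to be short of time by
\begin{align}
H_k(\theta)\triangleq\max_{j\geq k}\,(j\theta-D_j)^+
\end{align}
Note that $H_1\geq H_2\geq\dots\geq H_N$. The first lemma bounds the offline energy in terms of the gates.

\begin{lemma}\label{lem_hinge}
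For all $t\geq0$,
\begin{align}\label{eq_hinge}
f(t)=f(\infty)+\int_0^\infty(\theta(p)-t)^+dp
\end{align}
Moreover, $\OPT\geq Nf(\infty)+\int_0^\infty H_1(\theta(p))\,dp$.
\end{lemma}

\begin{Proof}
Write $f(t)-f(\infty)=\int_t^\infty(-f')$ and integrate over the level sets of $-f'$ to get (\ref{eq_hinge}). Any feasible ${\bf t}$ satisfies $\sum_{j=1}^N(\theta-t_j)^+\geq k\theta-D_k$ for every $k$, so this sum is at least $H_1(\theta)$. Now sum (\ref{eq_hinge}) over the packets.
\end{Proof}

We now define the policy. Let $\kappa=1/2$ if $f$ is regular, and $\kappa=1$ otherwise. When packet $k$ arrives, the transmitter forms
\begin{align}
G_k(p)&\triangleq\kappa\int_{p/e}^\infty H_k(\theta(q))\,\frac{dq}{q}\label{eq_G}\\
A_k(j)&\triangleq\sup_{p>0}\left\{j\theta(p)-G_k(p)\right\},\quad0\leq j\leq N\label{eq_A}
\end{align}
and gives the packet the duration
\begin{align}\label{eq_policy}
t_k=A_k(k)-A_k(k-1)
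\end{align}
This depends only on $D_k,\dots,D_N$. The integrand in (\ref{eq_G}) vanishes for large $q$, so $G_k$ is finite and $A_k(0)=0$. Also, $A_k$ is convex and nondecreasing in $j$.

The numbers $A_k(j)$ are our generalized data arrivals: $A_k(j)$ is the time left when a virtual copy of packet $j$ arrives. The next two lemmas show that virtual arrivals are never earlier than the real arrivals seen so far, and that new information only shortens the gaps between them.

\begin{lemma}\label{lem_late}
$G_k(p)\geq H_k(\theta(p))$ for all $p$. Hence, $A_k(j)\leq D_j$ for all $j\geq k$, and $A_k$ is finite.
\end{lemma}

\begin{Proof}
Let $\psi(v)\triangleq H_k(\theta(e^{-v}))$ and $p=e^{-v_0}$. Then $G_k(p)=\kappa\int_{-\infty}^{v_0+1}\psi(v)\,dv$. Since $\psi$ is nonnegative and nondecreasing, the integral is at least $\psi(v_0)$. This proves the case $\kappa=1$.

Now let $f$ be regular. Then $-\ln(-f')$ is concave and increases to infinity. Its inverse is $v\mapsto\theta(e^{-v})$, extended by zero below its range, and is therefore convex. Since $H_k$ is convex and nondecreasing, $\psi$ is convex. Its integral over $[v_0-1,v_0+1]$ is then at least $2\psi(v_0)$, which proves the case $\kappa=1/2$.

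Finally, $G_k(p)\geq j\theta(p)-D_j$ for $j\geq k$, so (\ref{eq_A}) gives $A_k(j)\leq D_j$.
\end{Proof}

\begin{lemma}\label{lem_mono}
If $l\leq k$, then for $1\leq j\leq N$,
\begin{align}
A_l(j)-A_l(j-1)\leq A_k(j)-A_k(j-1)
\end{align}
\end{lemma}

\begin{Proof}
Fix $p,q>0$ and let
\begin{align}
S\triangleq\big[j\theta(p)-G_l(p)\big]+\big[(j-1)\theta(q)-G_k(q)\big]
\end{align}
If $p\geq q$, then $\theta(p)\leq\theta(q)$, so exchanging the coefficients $j$ and $j-1$ does not decrease $S$. If $p<q$, then exchanging the subscripts $l$ and $k$ does not decrease $S$. This is because $H_l\geq H_k$ makes $G_l-G_k$ nonincreasing. In both cases, $S\leq A_l(j-1)+A_k(j)$. Take the supremum over $p$ and $q$.
\end{Proof}

\begin{theorem}\label{thm_upper}
The policy (\ref{eq_policy}) meets the deadline. It is $e$-competitive for every $f$, and $e/2$-competitive for every regular $f$.
\end{theorem}

\begin{Proof}
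By Lemmas~\ref{lem_mono} and \ref{lem_late},
\begin{align}
\sum_{j=1}^kt_j\leq\sum_{j=1}^k\big[A_k(j)-A_k(j-1)\big]=A_k(k)\leq D_k
\end{align}
so the policy is feasible. Next, let $s_k\triangleq A_1(k)-A_1(k-1)$. Lemma~\ref{lem_mono} gives $t_k\geq s_k$, and $s_k$ is nondecreasing in $k$ by convexity. Therefore,
\begin{align}
\sum_{k=1}^N(\theta(p)-t_k)^+&\leq\sum_{k=1}^N(\theta(p)-s_k)^+\nonumber\\
&=\max_{0\leq k\leq N}\{k\theta(p)-A_1(k)\}\nonumber\\
&\leq G_1(p)
\end{align}
where the last step is (\ref{eq_A}). We integrate over $p$, use (\ref{eq_hinge}), and exchange the order of integration:
\begin{align}
\sum_{k=1}^Nf(t_k)&\leq Nf(\infty)+\int_0^\infty G_1(p)\,dp\nonumber\\
&=Nf(\infty)+\kappa e\int_0^\infty H_1(\theta(q))\,dq
\end{align}
Since $\kappa e>1$, Lemma~\ref{lem_hinge} bounds this by $\kappa e\,\OPT$.
\end{Proof}

The policy in Theorem~\ref{thm_upper} is deterministic and sends each packet at a constant rate. In the next section, we show that more flexible policies cannot achieve better constants.

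\section{Lower Bounds}\label{sec_lower}

We now allow a policy to randomize, to change its rate at any instant, and to use all arrivals seen so far. By convexity, sending $z$ packets' worth of data in time $t$ costs at least $zf(t/z)$. For $r>0$, define
\begin{align}
\lambda(r)\triangleq f(r)-rf'(r)
\end{align}
which is nonnegative and nonincreasing. The tangent of $f$ at $r$ shows that this energy is at least
\begin{align}\label{eq_tangent}
\lambda(r)z+f'(r)t
\end{align}

We use random arrival sequences that take finitely many values. Each packet $j$ carries a \emph{spacing} $\sigma_j>0$ and a \emph{reference duration} $r_j>0$, both determined by $\mathcal{F}_j\triangleq(D_j,\dots,D_N)$. We require $\sigma_1=D_1$, and $D_{j-1}\leq D_j-\sigma_j$ for $j\geq2$. Packet $j-1$ is \emph{on time} if equality holds, and \emph{late} otherwise. Let $\chi_j$ be the indicator that packet $j$ is on time.

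\begin{lemma}\label{lem_dual}
Suppose that for $2\leq j\leq N$,
\begin{align}\label{eq_mart}
\E\left[\lambda(r_{j-1})\chi_{j-1}\mid\mathcal{F}_j\right]\geq\lambda(r_j)
\end{align}
Then, the expected energy of every online policy is at least
\begin{align}\label{eq_dual}
\E\sum_{j=1}^N\big[f(r_j)-f'(r_j)(r_j-\sigma_j)\big]
\end{align}
\end{lemma}

\begin{Proof}
Consider the half-open interval of length $\sigma_j$ that begins when packet $j$ arrives. For $j=1$, include the deadline in it. These intervals are disjoint. Let $Q_j$ be the backlog at the end of the $j$th interval, not counting packet $j-1$. Then $Q_1=0$, and we set $\chi_NQ_{N+1}=0$.

The data sent in the $j$th interval is at least $1+\chi_jQ_{j+1}-Q_j$. By (\ref{eq_tangent}), the total energy is at least the sum in (\ref{eq_dual}) plus
\begin{align}
\sum_{j=2}^NQ_j\big[\lambda(r_{j-1})\chi_{j-1}-\lambda(r_j)\big]
\end{align}
Each $Q_j\geq0$ is determined by $\mathcal{F}_j$ and the private randomness of the policy. By (\ref{eq_mart}), every term therefore has nonnegative expectation.
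\end{Proof}

If (\ref{eq_dual}) exceeds $c\,\E[\OPT]$, then no policy is $c$-competitive. Both constructions below proceed in \emph{stages}. A stage begins with the first packet or with a late packet. If it begins with packet $K$, then $\sigma_j=D_K/K$ throughout the stage. A stage that begins with the $n$th late packet is final: in it, $r_j=\sigma_j$ and all further packets are on time.

In the other stages, we prescribe nonincreasing reference durations $r_K\geq r_{K-1}\geq\cdots$, which apply as long as the packets are on time. With these values, packet $j-1$ is on time with conditional probability $\lambda(r_j)/\lambda(r_{j-1})$. Thus, (\ref{eq_mart}) holds with equality in all stages.

\subsection{Gaussian Channel}

Let $f$ be as in (\ref{eq_gauss}) and let $\eta\triangleq1/\beta$. Direct calculation shows that for each fixed real $y$, as $\beta\to\infty$,
\begin{align}\label{eq_limit}
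\frac{f(1+\eta y)}{f(1)},\ \frac{-\eta f'(1+\eta y)}{f(1)},\ \frac{\eta\lambda(1+\eta y)}{f(1)}\ \longrightarrow\ e^{-y}
\end{align}

\begin{theorem}\label{thm_gauss}
For every $c<e/2$, there are $B$ and $N$ for which no online policy is $c$-competitive on the Gaussian channel.
\end{theorem}

\begin{Proof}
A stage has \emph{state} $(K,y)$ if it begins with packet $K$ and $D_K=K(1+\eta y)$. The first state is $(N,0)$. In a stage that is not final, we prescribe
\begin{align}
r_{K-i}=1+\eta\left(y+1-\frac{2i}{K}\right),\quad0\leq i<K
\end{align}
If packet $K-i$ is late, it begins a stage with state $(K-i,\,y-2i/K)$. For fixed $N$ and $n$, there are finitely many states, so all times are positive for large $\beta$.

We bound $\OPT$ by the following schedule. Suppose a stage with state $(K,y)$ is ended by the late packet $K-i$. Then each of its $i$ packets gets the duration
\begin{align}
\frac{D_K-D_{K-i}}{i}=1+\eta\left(y+2-\frac{2i}{K}\right)
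\end{align}
In the last stage that occurs, each packet gets its spacing. The partial sums $\sum_{j\leq k}t_j$ then interpolate linearly between the values of $D_k$ at the beginnings of stages, and $0$ at $k=0$. Within a stage, they lie below the line $kD_K/K=D_k$. The schedule is therefore feasible.

Now let $\beta\to\infty$, and measure energy in units of $f(1)$. Start from the state $(K,0)$ with $n$ late packets still allowed. Let $U_n(K)$ be the limit of (\ref{eq_dual}), and let $V_n(K)$ be the limit of the expected energy of the above schedule. By (\ref{eq_limit}), starting from $(K,y)$ multiplies both by $e^{-y}$. Clearly, $U_0(K)=V_0(K)=K$.

Let $n\geq1$ and $\gamma_K\triangleq e^{2/K}-1$. In the limit, packet $K-i$ belongs to the current stage with probability $e^{-2i/K}$. Its term in (\ref{eq_dual}) is then $e^{-1+2i/K}(2-2i/K)$. For $1\leq i<K$, it is the first late packet with probability $\gamma_Ke^{-2i/K}$. With probability $e^{-2+2/K}$, no packet is late. Summing over $i$ gives
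\begin{align}
U_n(K)&=\frac{K+1}{e}+\gamma_K\sum_{j=1}^{K-1}U_{n-1}(j)\\
V_n(K)&=Ke^{-2+2/K}+\frac{\gamma_KK(K-1)}{2e^2}\nonumber\\
&\quad+\gamma_K\sum_{j=1}^{K-1}V_{n-1}(j)
\end{align}
Since $K\gamma_K\to2$, any sequence with $x_j/j\to x$ satisfies $K^{-1}\gamma_K\sum_{j<K}x_j\to x$. By induction on $n$, as $N\to\infty$,
\begin{align}\label{eq_UV}
\frac{U_n(N)}{N}\to\frac ne+1,\qquad\frac{V_n(N)}{N}\to\frac{2n}{e^2}+1
\end{align}
The ratio of these limits tends to $e/2$ as $n\to\infty$. Choose $n$, then $N$, then $\beta$ large enough, and apply Lemma~\ref{lem_dual}.
\end{Proof}

\subsection{General Convex Costs}

\begin{theorem}\label{thm_convex}
For every $c<e$, there are $f$ and $N$ for which no online policy is $c$-competitive.
\end{theorem}

\begin{Proof}
Fix integers $R,n\geq1$ and $M\geq2$. Let $\rho\triangleq1+1/R$, and define $\nu>1$ by $M^{\nu-1}=\rho$. Let $K_i\triangleq M^{nR+1-i}$ for $0\leq i\leq nR$, let $N\triangleq K_0$, and take
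\begin{align}
f(t)=N^{\nu-1}\big((1-t)^+\big)^\nu
\end{align}
At $\tau_i\triangleq1-1/K_i$, we have $f(\tau_i)=\rho^i/K_i$ and $-f'(\tau_i)=\nu\rho^i$. As $M\to\infty$, we have $\nu\to1$ and $\lambda(\tau_i)\to\rho^i$.

Every stage will begin with some packet $K_l$, with $D_{K_l}=K_l-1$, so that its spacing is $\tau_l$. We call $l$ the \emph{level} of the stage. The first level is $0$. In a stage that is not final, we prescribe $r_j=\tau_i$, where $i$ is the largest index with $i\leq l+R$ and $K_i\geq j$. Thus, only the packets $K_{l+1},\dots,K_{l+R}$ can be late. A late packet $K_i$ begins a stage of level $i$. After $s$ late packets, the level is at most $sR$, so all indices stay in range.

In a stage of level $l$, a packet with $r_j=\tau_i$ contributes
\begin{align}\label{eq_term}
\frac{\nu\rho^i}{K_l}-\frac{(\nu-1)\rho^i}{K_i}
\end{align}
to (\ref{eq_dual}). At most $K_i$ packets have $r_j=\tau_i$. The negative parts of (\ref{eq_term}) thus total at most $(\nu-1)\sum_{i\leq nR}\rho^i$, which vanishes as $M\to\infty$. The first $K_l(1-1/M)$ packets of the stage have $i=l$, so its positive parts total at least $(1-1/M)\rho^l$.

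Let $L$ be the level of the last stage that occurs. Give the duration $\tau_L$ to the packets $j\leq K_L$, and the duration $1$ to all others. This is feasible, since $D_k=k\tau_L$ for $k\leq K_L$ and $D_k\geq k-1$ for all $k$. Hence, $\OPT\leq\rho^L$.

Now let $M\to\infty$. A stage of level $l$ that is not final is followed by one of level $l+d$ with probability
\begin{align}
\rho^{-(d-1)}\left(1-\frac1\rho\right)=\frac{\rho^{-d}}{R},\quad1\leq d\leq R
\end{align}
and by no stage with probability $\rho^{-R}$. Therefore, for each $s=0,\dots,n$, the expectation of $\rho^{\rm level}$ at stage $s$ is $1$, where we count $0$ if that stage does not occur. In the limit, (\ref{eq_dual}) is at least $n+1$, while $\E[\rho^L]=n\rho^{-R}+1$. Their ratio tends to $(1+1/R)^R$ as $n\to\infty$. Choose $R$, then $n$, then $M$ large enough, and apply Lemma~\ref{lem_dual}.
\end{Proof}

\section{Cost-Oblivious Policies}

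The policy ON of \cite{dv} divides the time left at the start of packet $k$ by $k$. In our notation, it uses
\begin{align}\label{eq_on}
t_k=\min_{j\geq k}\frac{D_j}{j}
\end{align}
It is \emph{oblivious}, in the sense that it does not depend on $f$. Let $h_N\triangleq\sum_{k=1}^N1/k$. The logarithmic bound in the next theorem is essentially that of \cite{dv}; we include it because it comes from the same argument.

\begin{theorem}\label{thm_on}
ON is $h_N$-competitive for every $f$, and $e$-competitive for every log-convex $f$. On the Gaussian channel, the supremum of its ratio over $B$ and $N$ is $e$.
\end{theorem}

\begin{Proof}
Let ${\bf t}^*$ solve (\ref{eq_opt}). Sorting preserves feasibility, so we may assume $t_1^*\leq\dots\leq t_N^*$. For $j\geq k$, we have $D_j/j\geq\frac1j\sum_{i\leq j}t_i^*\geq\frac1k\sum_{i\leq k}t_i^*$. Hence,
\begin{align}\label{eq_avg}
f(t_k)\leq f\left(\frac1k\sum_{i=1}^kt_i^*\right)
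\end{align}
By convexity, this is at most $\OPT/k$, which gives the ratio $h_N$. If $f$ is log-convex, then (\ref{eq_avg}) is at most the geometric mean of $f(t_1^*),\dots,f(t_k^*)$. Carleman's inequality \cite{hlp} states that $\sum_k(x_1\cdots x_k)^{1/k}\leq e\sum_kx_k$ for nonnegative $x_k$. This gives the ratio $e$.

For tightness, take $D_k=k+\eta\ln k!$ with $\eta=1/\beta$. The durations $1+\eta\ln k$ are feasible, while ON uses $1+\eta(\ln k!)/k$. By (\ref{eq_limit}), as $\beta\to\infty$, the ratio of the two energies tends to
\begin{align}\label{eq_onratio}
\frac1{h_N}\sum_{k=1}^N(k!)^{-1/k}
\end{align}
By Stirling's formula, this tends to $e$ as $N\to\infty$.
\end{Proof}

\begin{theorem}\label{thm_obl}
If an oblivious policy is $c$-competitive for every $f$, then $c\geq h_N$. This holds with randomization and rate adaptation.
\end{theorem}

\begin{Proof}
For $1\leq K\leq N$, let $\theta_K\triangleq1-1/(2K)$. Let $\mathcal{I}_K$ be the instance with $D_k=k-1/2$ for $k\geq K$, and $D_k=k\theta_K$ for $k<K$.

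Under the cost $(\theta_K-t)^+$, the instance $\mathcal{I}_K$ has $\OPT=0$. So, almost surely, the policy never exceeds the rate $1/\theta_K$ on $\mathcal{I}_K$. But $K$ packets arrive in the last $K\theta_K$ time units, so it must send at exactly this rate throughout that period.

The instances $\mathcal{I}_K$ and $\mathcal{I}_1$ are indistinguishable until $\theta_K$ time units after packet $K$ arrives. Hence, on $\mathcal{I}_1$, the policy sends one packet's worth of data in those $\theta_K$ time units, for every $K$. These intervals are disjoint. Under the cost $(1-t)^+$, the policy pays at least $\sum_K1/(2K)=h_N/2$. The durations $t_1=1/2$ and $t_k=1$ for $k\geq2$ are feasible and cost $1/2$.
\end{Proof}

Theorems~\ref{thm_upper}, \ref{thm_on} and \ref{thm_obl} answer the question of \cite{dv}. ON has a constant ratio on the Gaussian channel. No logarithmic lower bound holds for any fixed cost. Such a bound does hold for a policy that must handle all costs at once, and ON is optimal in that class.

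\section{Individual Deadlines}

We now drop the common deadline, the equal sizes and the fixed order of service. Time is divided into slots. Each packet has a size and a deadline slot, both known from the start. Its arrival slot, which is no later than its deadline, is revealed when it occurs. Packets may be split across slots. Sending $s$ units of data in a slot costs $\pi(s)$, where $\pi$ is finite, convex and nondecreasing on $[0,\infty)$, and $\pi(0)=0$.

Let $w(u,v)$ be the total size of the packets that arrive in slot $u$ or later and are due by slot $v$, with $w(u,u-1)=0$. This quantity is known in slot $u$, since the transmitter knows which packets have not arrived before $u$. With slot capacities $s_t$, serving the earliest deadline first meets all deadlines if and only if \cite{horn}
\begin{align}\label{eq_hall}
\sum_{t=u}^vs_t\geq w(u,v),\quad\forall u\leq v
\end{align}
For a gate of rate $b$, define the overflow
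\begin{align}
H_{u,v}(b)\triangleq\max_{u-1\leq m\leq v}\{w(u,m)-b(m-u+1)\}
\end{align}

In the inner problem, we fix two rates $b\leq b'$. A virtual link of capacity $\delta\triangleq b'-b$ is responsible for the data that passes gate $b'$ but not gate $b$. Its generalized data arrivals are
\begin{align}
g(u,v)\triangleq w(u,v)-b(v-u+1)-H_{u,v}(b')
\end{align}
By the definition of $H_{u,v}(b')$, for $u-1\leq m\leq v$,
\begin{align}\label{eq_gbound}
g(u,v)\leq{}&\delta(m-u+1)\nonumber\\
&+w(u,v)-w(u,m)-b(v-m)
\end{align}
The link sends as late as possible. In slot $t$, it uses the rate
\begin{align}\label{eq_lazy}
x_t=\max_{u\leq t\leq v}\left(g(u,v)-\sum_{i=u}^{t-1}x_i-\delta(v-t)\right)^+
\end{align}
which can be computed online. Two lemmas describe this link.

\begin{lemma}\label{lem_cover}
We have $0\leq x_t\leq\delta$, and for all $u\leq v$,
\begin{align}\label{eq_cover}
\sum_{t=u}^vx_t\geq\max\{g(u,v),\,H_{u,v}(b)-H_{u,v}(b')\}
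\end{align}
\end{lemma}

\begin{Proof}
The terms of (\ref{eq_lazy}) with $u=t$ are at most $\delta$ by (\ref{eq_gbound}) with $m=v$. Those with $u<t$ are at most $\delta$ by (\ref{eq_lazy}) in slot $t-1$. Applying (\ref{eq_lazy}) in slot $v$ gives $\sum_{t=u}^vx_t\geq g(u,v)$.

Let $m$ attain $H_{u,v}(b)$. If $m=u-1$, the second term in (\ref{eq_cover}) is not positive. Otherwise, the sum is at least $g(u,m)=H_{u,v}(b)-H_{u,m}(b')$, and $H_{u,m}(b')\leq H_{u,v}(b')$.
\end{Proof}

\begin{lemma}\label{lem_total}
If a feasible schedule sends $y_t$ in slot $t$, then $\sum_tx_t\leq\sum_t(y_t-b)^+$.
\end{lemma}

\begin{Proof}
Suppose $x_t>0$, and let $[u,v]$ attain the maximum in (\ref{eq_lazy}). Then $\sum_{i=u}^tx_i+\delta(v-t)=g(u,v)$. By Lemma~\ref{lem_cover}, it follows that $x_i=\delta$ for $t<i\leq v$, and that $\sum_{i=u}^vx_i=g(u,v)$.

Select such intervals as follows. Take the last slot with $x_t>0$ that precedes all intervals selected so far, select its interval, and repeat. The selected intervals cover all slots with $x_t>0$. Wherever one of them meets another that starts later, the rate is $\delta$.

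Discard every interval that is contained in another. List the rest as $[u_i,v_i]$, with $u_i$ and $v_i$ increasing. Let $m_1\triangleq u_1-1$ and $m_i\triangleq\max\{v_{i-1},u_i-1\}$. The rate is $\delta$ on $[u_i,m_i]$, so (\ref{eq_gbound}) gives
\begin{align}\label{eq_piece}
\sum_{t=m_i+1}^{v_i}x_t\leq w(u_i,v_i)-w(u_i,m_i)-b(v_i-m_i)
\end{align}
The ranges $(m_i,v_i]$ partition the union $\mathcal{S}$ of the intervals. The packets counted in (\ref{eq_piece}) are due in $(m_i,v_i]$, so no packet is counted twice. Each of them must be sent within $\mathcal{S}$. Summing over $i$ gives $\sum_tx_t\leq\sum_{t\in\mathcal{S}}(y_t-b)$.
\end{Proof}

In the outer problem, we choose the gates and add up the links.

\begin{theorem}\label{thm_general}
With individual deadlines, there is a deterministic online policy that is $e$-competitive for every $\pi$. The constant $e$ cannot be improved.
\end{theorem}

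\begin{Proof}
Let $W$ be the total size of all packets, and let $b(p)$ be the length of $\{s\in(0,W):\pi'(s)\leq p\}$. As in Lemma~\ref{lem_hinge},
\begin{align}\label{eq_pi}
\pi(y)=\int_0^\infty(y-b(p))^+dp,\quad0\leq y\leq W
\end{align}
For an offset $\xi\in[0,1)$, let $b_i\triangleq b(e^{i+\xi})$ for $i\in\mathbb{Z}$, and let $b_-\triangleq\lim_{i\to-\infty}b_i$. Then $\pi(b_-)=0$, and $b_i=W$ for large $i$. Let $x_t^{(i)}$ be the rates (\ref{eq_lazy}) for the pair $(b_i,b_{i+1})$, and set
\begin{align}
s_t^\xi\triangleq b_-+\sum_ix_t^{(i)}
\end{align}
The bounds (\ref{eq_cover}) telescope, and $H_{u,v}(W)=0$. Thus,
\begin{align}
\sum_{t=u}^vs_t^\xi\geq b_-(v-u+1)+H_{u,v}(b_-)\geq w(u,v)
\end{align}
which is (\ref{eq_hall}).

The disjoint intervals $(0,b_-)$ and $(b_i,b_i+x_t^{(i)})$ have total length $s_t^\xi$. Since $\pi'$ is nondecreasing, $\pi(s_t^\xi)$ is at most the integral of $\pi'$ over them. On $(b_i,b_{i+1})$, we have $\pi'\leq e^{i+1+\xi}$. By Lemma~\ref{lem_total}, for an optimal offline schedule $\{y_t\}$,
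\begin{align}\label{eq_xi}
\sum_t\pi(s_t^\xi)\leq\sum_t\sum_ie^{i+1+\xi}\big(y_t-b(e^{i+\xi})\big)^+
\end{align}
The policy uses the capacities $s_t\triangleq\int_0^1s_t^\xi\,d\xi$, which also satisfy (\ref{eq_hall}). By Jensen's inequality, its energy is at most the average of (\ref{eq_xi}) over $\xi$. Substituting $p=e^{i+\xi}$ and using (\ref{eq_pi}), this average equals $e\sum_t\pi(y_t)$.

For tightness, note that all arrival times in Theorem~\ref{thm_convex} are multiples of $1/N$. Take slots of length $1/N$ and $\pi(s)=sf(1/(Ns))$. Every slotted policy is then a policy in the sense of Section~\ref{sec_lower}. Averaging the offline rates within each slot preserves feasibility and does not increase the energy. The lower bound therefore carries over.
\end{Proof}

Theorem~\ref{thm_general} separates two kinds of uncertainty. An unknown workload rules out a single constant for all convex costs \cite{bckp}. Unknown arrival times alone cost exactly a factor of $e$.

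\section{Numerical Results}

We first illustrate the policy (\ref{eq_policy}) with the regular cost $f(t)=1/t$, for which $\theta(p)=p^{-1/2}$. If all packets arrive together with $D_k=N$, then
\begin{align}
A_k(j)=-N\ln\left(1-\frac{j}{N\sqrt e}\right)
\end{align}
For $N=4$, the durations in order of transmission are $[1.304,\,0.982,\,0.788,\,0.658]$. The energy is about $4.58$, against $\OPT=4$. The policy starts more slowly than ON, which protects it against late packets, and makes up the time at the end.

Next, we consider the Gaussian channel with large packets. For $N=10$, the ratio (\ref{eq_onratio}) of ON is about $1.52$. This already exceeds the bound $e/2$ that our policy satisfies for all $N$. The lower bound (\ref{eq_UV}) gives about $1.08$, $1.26$ and $1.35$ for $n=1$, $10$ and $100$ late packets, respectively.

\section{Conclusions and Future Directions}

We studied minimum-energy packet scheduling with unknown arrival times, and resolved the question of \cite{dv}. Converting the cost into generalized data arrivals gave the ratio $e/2$ on the Gaussian channel and $e$ for every convex cost, and we showed that both are optimal. A logarithmic loss is unavoidable only for policies that ignore the cost. The ratio $e$ extends to known individual deadlines.

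Our constants are worst cases over the system parameters, and we have not determined the optimal ratio for each fixed $B$ and $N$. We also do not know whether $e/2$ is achievable on the Gaussian channel with individual deadlines. Finally, \cite{dv} considers a transmitter that has harvested energy in addition to grid energy, a model that we have not treated here.

\end{document}
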